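# The Hořava Limit of Einstein-Aether Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the singular limit $c_\omega\to\infty$ of the vacuum Einstein-aether equations, where $c_\omega$ is the coefficient of the squared twist in the action. Jacobson argued that this limit is khronometric theory, the low-energy form of Hořava gravity, and he expected no khronometric solution to be missed when space is compact. We prove the convergence, locally in time and without symmetry or smallness assumptions, on every closed three-manifold with vanishing first Betti number. We also show that the topological hypothesis cannot be dropped: a flux in $H^2$ obstructs the limit, and it is nonzero for some analytic solutions on the three-torus.

## 1. Introduction

Einstein-aether theory [JM1] couples a Lorentzian metric $g$ to a unit timelike vector field $u$. Its action is

$$\int\Big(R-\tfrac13c_\theta\theta^2-c_\sigma\sigma^2-c_\omega\omega^2+c_aa^2\Big)\,d\mu_g,\tag{1.1}$$

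where $\theta,\sigma,\omega,a$ are the expansion, shear, twist and acceleration of $u$. If $u$ is required to be normal to a foliation before (1.1) is varied, the result is khronometric theory, the infrared limit of non-projectable Hořava gravity [H], [BPS], [J1]. In this article we study the passage from the first theory to the second as $c_\omega\to\infty$. The limit is singular: the spin-1 waves of Einstein-aether theory have speed of order $c_\omega^{1/2}$, and the limiting system contains an elliptic equation in their place.

We first recall what is known. Jacobson [J2] proposed the limit on the basis of a finite-dimensional analogy, and he checked it on slowly rotating black holes, post-Newtonian parameters and radiation rates. He left open whether all khronometric solutions arise in this way, and argued that only boundary effects, which are absent on a compact space, could prevent it. Barausse, Sotiriou and Vega [BSV] pointed out a gap in the argument. A twist of size $c_\omega^{-1/2}$ tends to zero but leaves a finite stress in Einstein's equations, so one has to show that the twist is smaller than this. Adam, Figueras, Jacobson and Wiseman [AFJW] found nearly twist-free rotating black holes numerically when the twist coupling dominates. For fixed couplings, Sarbach, Barausse and Preciado-López [SBP] gave strongly hyperbolic formulations of Einstein-aether theory, leaving the khronometric Cauchy problem aside. The elliptic part of that problem is described in [DJ] and [BCCS]. We know of no earlier estimate for the nonlinear evolution that is uniform in $c_\omega$.

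Here is an informal version of our results. The precise statements are Theorems 8.2 and 8.4.

> **Main Theorem.** Fix $c_\theta,c_\sigma,c_a$ in the stable range (3.1), and let $\Sigma$ be a closed oriented three-manifold.
>
> (i) If $b_1(\Sigma)=0$, then any smooth khronometric initial data launch Einstein-aether solutions on a slab $[0,T]\times\Sigma$ that is independent of all large $c_\omega$. Their twist is $O(c_\omega^{-1})$, and they converge at the rate $c_\omega^{-1/2}$ to the unique khronometric solution with the same data.
>
> (ii) A khronometric solution has a flux in $H^2(\Sigma;\mathbb R)$, which vanishes if the solution is a regular limit of Einstein-aether solutions. If $c_\theta+2c_\sigma>0$, there are analytic solutions on $\mathbb T^3$ with nonzero flux.

We do not treat matter, asymptotically flat data, or convergence up to the maximal time of existence of the limit.

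The theorem of Klainerman and Majda [KM] does not apply here, because the large terms in the equations have coefficients that depend on the unknown metric. Moreover, the time slices must remain spacelike for a cone that flattens in the limit. We control the connection coefficients by an energy current in the sense of Christodoulou [C]. We control the twist separately, by differentiating its wave equation in time and then regarding that equation as elliptic. This division between slow and fast fields is used by Speck [S] for the Euler-Nordström system; see also [BK]. Our continuous induction and weighted time derivatives follow the low Mach number literature [MS], [A].

### 1.1. Outline of the paper

Section 2 fixes notation. Section 3 derives the equations with a small parameter $\varepsilon$, and Section 4 describes their formal limit. Section 5 constructs the energy current, and Section 6 specifies the data and the gauge. In Section 7 we prove existence on a uniform time interval; the induction comes first and the technical lemmas follow. Section 8 contains the two main theorems. The appendices treat local existence for fixed $\varepsilon$ and collect standard inequalities.

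## 2. Remarks on the Notation

### 2.1. Forms and indices

The three-manifold $\Sigma$ is closed, connected and oriented. It carries a fixed metric $\mathring h$, which will be the initial metric, and a global oriented $\mathring h$-orthonormal frame $\partial_1,\partial_2,\partial_3$. We write $\partial^I$ for products of these vector fields. A dot denotes $\partial_t$.

The exterior derivatives on $\Sigma$ and on spacetime are $d$ and $\mathbf d$. The symbols $\star$, $\operatorname{div}$, $\mu_h$ refer to a time-dependent metric $h$ on $\Sigma$, and ringed symbols refer to $\mathring h$. The operator $\mathring\Delta^{-1}$ acts on functions of mean zero.

Repeated Latin indices are summed from 1 to 3, and $\eta_{ijp}$ is the alternating symbol. We write $f*g$ for a bilinear expression with constant coefficients independent of $\varepsilon$.

### 2.2. Norms and constants

Throughout, $0<\varepsilon\le1$. Besides the norms of $H^r=H^r(\Sigma)$, we use

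$$\|f\|_r=\sum_{n=0}^r\|(\varepsilon\partial_t)^nf(t)\|_{H^{r-n}}.$$

Constants never depend on $\varepsilon$. They may depend on the fixed couplings, the data and the order of differentiation.

## 3. The Origin of the Æ$_\varepsilon$ System

### 3.1. The equations with $\varepsilon$ as a parameter

We assume that

$$c_\sigma<1,\qquad 0<c_a<2,\qquad (c_\theta+2c_\sigma)(2+c_\theta)>0.\tag{3.1}$$

For large $c_\omega$, these are the conditions under which all linear waves have positive squared speed and positive energy [JM2], [E].

Foster [F] showed that the substitution $g\mapsto g+(1-z)u_\flat\otimes u_\flat$, $u\mapsto z^{-1/2}u$, with $z>0$ constant, preserves the form of (1.1) up to a constant factor. It fixes $c_a$, multiplies $1-c_\sigma$ and $2+c_\theta$ by $z$, and divides $1-c_\omega$ by $z$. We take $z=(1-c_\sigma)^{-1}$, which does not involve $c_\omega$. In both theories it then suffices to study

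$$\int\big(R-\lambda\theta^2+\alpha|a|^2-\alpha\varepsilon^{-2}|w|^2\big)\,d\mu_g,\tag{3.2}$$

where $|w|^2=2\omega^2$ and

$$\lambda=\frac{c_\theta+2c_\sigma}{3(1-c_\sigma)},\qquad \alpha=c_a,\qquad \varepsilon^{-2}=\frac{c_\sigma+(1-c_\sigma)c_\omega}{2c_a}.$$

Set $m=(2-\alpha)/(2+3\lambda)$. Then (3.1) gives $\lambda m>0$. The spin-2, spin-1 and spin-0 speeds are $1$, $\varepsilon^{-1}$ and $v_0=(\lambda m/\alpha)^{1/2}$.

Let $e_0=u,e_1,e_2,e_3$ be an orthonormal frame, and define

$$K_{ij}=g(\nabla_{e_i}u,e_j),\qquad \theta=K_{ii},\qquad \Omega_{ij}=K_{ij}-K_{ji}=\eta_{ijp}w_p,\qquad (Ka)_i=K_{ij}a_j.$$

The symmetric part of $K$ is $k$. Tensors orthogonal to $u$ are called horizontal, and $D$ is the horizontal part of $\mathbf d$.

First vary $g$ by $\gamma$, keeping the distribution $u^\perp$ fixed. Then $\delta u=\frac12\gamma_{00}u-\gamma_{0i}e_i$ and $\delta\theta=\nabla\cdot\delta u+\frac12u(\operatorname{tr}\gamma)$. On $u^\perp$ we have $\delta a_j=-\frac12e_j\gamma_{00}-\gamma_{0i}\Omega_{ij}$ and $\delta\Omega=-\frac12\gamma_{00}\Omega$. This gives the following equations for the Einstein tensor:

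$$\begin{aligned}
G_{00}&=\alpha\nabla_\mu a^\mu-\tfrac\alpha2|a|^2-\tfrac\lambda2\theta^2+\tfrac{3\alpha}2\varepsilon^{-2}|w|^2,\\
G_{0i}&=\lambda e_i\theta+\alpha\Omega_{ij}a_j,\\
G_{ij}&=\big(\lambda e_0\theta+\tfrac\lambda2\theta^2+\tfrac\alpha2|a|^2+\tfrac\alpha2\varepsilon^{-2}|w|^2\big)\delta_{ij}-\alpha a_ia_j-\alpha\varepsilon^{-2}w_iw_j.
\end{aligned}\tag{3.3}$$

Next vary $u$ by a horizontal vector $\xi$, keeping $g$ fixed. Then $\delta\theta=\nabla\cdot\xi$ and $\delta a=\nabla_\xi u+\nabla_u\xi$, and the horizontal part of $\delta\Omega$ is $D\xi_\flat-a\wedge\xi_\flat$. This gives the aether equation

$$X+\varepsilon^{-2}\star(Dw+2a\wedge w)=0,\qquad X:=\mathcal L_ua+\theta a-2Ka-\tfrac\lambda\alpha D\theta,\tag{3.4}$$

in which $a$, $w$ and $X$ are one-forms. We call (3.3)–(3.4) the Æ$_\varepsilon$ system.

### 3.2. A reformulation in comoving variables

We label the integral curves of $u$ by points of $\Sigma$, as in [JS], and write

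$$g=-N^2(\mathbf dt-A)^2+h,\qquad u=N^{-1}\partial_t,\qquad N=e^\phi.\tag{3.5}$$

Here $A$ is a time-dependent one-form on $\Sigma$. The slices $t=\text{const}$ are spacelike for waves of speed $v$ exactly when $vN|A|_h<1$.

Horizontal forms are time-dependent forms on $\Sigma$, and on them $D=d+A\wedge\partial_t$ and $\mathcal L_u=N^{-1}\partial_t$. From $\mathbf du_\flat=\Omega-u_\flat\wedge a$ we obtain

$$a=D\phi+\dot A,\qquad \Omega=\star w=N(dA+A\wedge\dot A),\qquad D^2=N^{-1}\Omega\wedge\partial_t.\tag{3.6}$$

The identity $\mathbf d^2u_\flat=0$ reads

$$\dot\Omega=N\,Da,\qquad D\Omega=a\wedge\Omega.\tag{3.7}$$

We introduce the one-forms

$$Z=\varepsilon^{-2}w,\qquad \zeta=N^2Z,\qquad Y=N\big(\tfrac\lambda\alpha d\theta-\theta a+2Ka\big).$$

The definition of $X$ and the aether equation then become

$$NX=\dot a-Y-\tfrac\lambda\alpha N\dot\theta A,\tag{3.8}$$

$$N^2\star X=-d\zeta-A\wedge\dot\zeta-2\dot A\wedge\zeta.\tag{3.9}$$

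### 3.3. The frame equations

We Fermi transport the frame along $u$, so that $\nabla_ue_i=a_iu$. Write $e_i=B_i+A_i\partial_t$, where $B_i=B_i^p\partial_p$ and $A_i=A(B_i)$. The $B_i$ are $h$-orthonormal, and $[e_0,e_i]=a_ie_0-K_{ij}e_j$ gives

$$\dot B_i=-NK_{ij}B_j.\tag{3.10}$$

Let $L_{ij}=\frac12\eta_{jpq}\,g(e_p,\nabla_{e_i}e_q)$ and $\ell_i=\eta_{ijp}L_{jp}$. The array $\Gamma=(K_{ij},L_{ij},a_i)$ contains all the connection coefficients. Put $(\operatorname{curl}K)_{ij}=\eta_{ipq}e_pK_{qj}$ and $(\operatorname{curl}a)_i=\eta_{ipq}e_pa_q$.

Modulo terms $\Gamma*\Gamma$, Cartan's structure equations give the following identities; compare [SBP, (32), (33), (40), (41)]:

$$\begin{aligned}
e_0K_{ij}-(\operatorname{curl}L)_{ij}-e_ia_j&\simeq G_{ij}-\tfrac12(G_{00}+G_{pp})\delta_{ij},&\qquad e_i\ell_i&\simeq G_{00},\\
e_0L_{ij}+(\operatorname{curl}K)_{ij}&\simeq\eta_{ijp}G_{0p},& e_jK_{ij}-e_i\theta&\simeq G_{0i}.
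\end{aligned}$$

The trace of the first identity is $e_0\theta-e_ia_i\simeq-\frac12(G_{00}+G_{pp})$. With $\mu=\frac12(\lambda m+\alpha)$, define

$$\begin{aligned}
f^1_{ij}&=e_0K_{ij}-(\operatorname{curl}L)_{ij}-e_ia_j+\mu\delta_{ij}e_pa_p,\\
f^2_{ij}&=e_0L_{ij}+(\operatorname{curl}K)_{ij}-\lambda\eta_{ijp}e_p\theta,\\
f^3&=e_i\ell_i-\alpha e_ia_i,\\
f^4_i&=e_jK_{ij}-(1+\lambda)e_i\theta,\\
f^5&=e_0\theta-m\,e_ia_i,\\
f^6_i&=e_0w_i-(\operatorname{curl}a)_i,\\
f^7_i&=e_0a_i-\tfrac\lambda\alpha e_i\theta+(\operatorname{curl}Z)_i.
\end{aligned}\tag{3.11}$$

We substitute (3.3) in the identities above, noting that $\varepsilon^{-2}w*w=w*Z$. We also use (3.7) for $f^6$ and (3.4) for $f^7$. Every solution of Æ$_\varepsilon$ thus satisfies

$$f^\iota=\Gamma*\Gamma+\Gamma*Z\qquad(\iota=1,\dots,7),\tag{3.12}$$

and for $\iota\le6$ the last term has the form $w*Z$. The equations with $\iota=1,2,7$ can be written as

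$$(N^{-1}+A_i\mathsf m^i)\dot\Gamma=B*\partial\Gamma+B*\partial Z+B*A*\dot Z+\Gamma*\Gamma+\Gamma*Z,\tag{3.13}$$

where the matrices $\mathsf m^i$ are constant and independent of $\varepsilon$.

## 4. The Formal Limit $\varepsilon\to0$

In khronometric theory $u$ is normal to the level sets of a scalar field, which we take as the time coordinate. Thus $A=0$, $w=0$ and $a=d\phi$, and $K=k$ is the second fundamental form of the leaves.

Varying the metric at fixed foliation gives (3.3) with $w=0$. Varying the scalar field by $\psi$ varies $u_\flat$ by $-N\,d\psi$, and this gives

$$d(N^2\star X)=0.\tag{4.1}$$

These equations form the *khronometric system*. We call the de Rham class

$$[N^2\star X]\in H^2(\Sigma;\mathbb R)$$

the *flux* of the solution at time $t$.

Suppose that $Z$ remains bounded as $\varepsilon\to0$. The twist then disappears from (3.3), while (3.9) formally becomes $N^2\star X=-d\zeta$. So the limit requires the form $N^2\star X$ to be exact, whereas (4.1) only requires it to be closed. By Poincaré duality, the two conditions agree when $b_1(\Sigma)=0$.

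**Remark 4.1.** In spherical symmetry, the integral of $N^2\star X$ over the spheres is the integration constant that separates the two theories in [BCCS]. A different topological caveat, concerning twist-free aethers that are not normal to a global foliation, is noted in [DJ].

Let $\mathbb P$ be the orthogonal projection onto exact one-forms for the inner product $\int_\Sigma N\xi\wedge\star\xi'$. Equation (4.1) says that $\mathbb P(NX)=0$. By (3.8), it is equivalent to

$$\dot a=\mathbb PY.\tag{4.2}$$

## 5. Energy Currents

A *variation* is any array $V=(K,L,a,Z)$ of functions satisfying $\eta_{ijp}K_{jp}=\varepsilon^2Z_i$. For a variation we define $\theta,w,\ell$ as above and $f^\iota=f^\iota(V)$ by (3.11). The $e_0,\dots,e_3$ may be any four vector fields. Set $\nu=1+\lambda-\mu-\alpha\lambda$ and

$$J^0(V)=|K|^2+|L|^2-|w|^2-\tfrac\nu m\theta^2+\Lambda\Big(|a|^2+\tfrac{\lambda}{\alpha m}\theta^2+\varepsilon^2|Z|^2\Big).$$

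Since $\lambda m>0$ and $|w|\le\varepsilon|Z|$, we can fix $\Lambda$, independently of $\varepsilon$, so that

$$J^0\ge|K|^2+|L|^2+|a|^2+\varepsilon^2|Z|^2.\tag{5.1}$$

**Lemma 5.1.** *There are quadratic forms $J^i(V)$ with constant coefficients such that*

$$|e_0J^0+e_iJ^i|\le C|V|\sum_{\iota\ne6}|f^\iota|+C|Z||f^6|,\qquad |J^i|\le C\min\big(|V|^2,\varepsilon^{-1}J^0\big).$$

*Proof.* Write $\equiv$ for equality modulo terms $e_i(\text{quadratic form in }V)$. We have

$$K\cdot\operatorname{curl}L-L\cdot\operatorname{curl}K=\eta_{ipq}e_p(K_{ij}L_{qj})\equiv0.$$

Using $K_{ij}=K_{ji}+\eta_{ijp}w_p$ and the definitions of $f^4$ and $f^3$, we also find

$$K_{ij}e_ia_j\equiv w\cdot\operatorname{curl}a-a\cdot f^4+(1+\lambda)\theta\,e_ia_i,\qquad \ell_ie_i\theta\equiv-\theta f^3-\alpha\theta\,e_ia_i.$$

Therefore

$$K\cdot f^1+L\cdot f^2\equiv\tfrac12e_0\big(|K|^2+|L|^2\big)-w\cdot\operatorname{curl}a-\nu\theta\,e_ia_i+\lambda\theta f^3+a\cdot f^4.$$

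Eliminating $\operatorname{curl}a$ and $e_ia_i$ by means of $f^6$ and $f^5$ gives

$$\tfrac12e_0\big(|K|^2+|L|^2-|w|^2-\tfrac\nu m\theta^2\big)\equiv K\cdot f^1+L\cdot f^2-\lambda\theta f^3-a\cdot f^4-\tfrac\nu m\theta f^5-w\cdot f^6.$$

Since $a\cdot\operatorname{curl}Z-Z\cdot\operatorname{curl}a=e_i(Z\times a)_i$, we have in addition

$$\tfrac12e_0\big(|a|^2+\tfrac\lambda{\alpha m}\theta^2+\varepsilon^2|Z|^2\big)\equiv a\cdot f^7+\tfrac\lambda{\alpha m}\theta f^5+Z\cdot f^6.$$

Add $\Lambda$ times this identity to the previous one. The quadratic forms that we discarded have coefficients independent of $\varepsilon$, and $Z$ enters them only through $Z\times a$ and $w$. Together with (5.1), this gives the bound on $J^i$. ∎

## 6. The Initial Data and the Gauge

A *khronometric data set* consists of a smooth metric $\mathring h$, a symmetric tensor $\mathring k$ with trace $\mathring\theta$, and a lapse $\mathring N=e^{\mathring\phi}$ on $\Sigma$, satisfying

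$$\begin{gathered}
R(\mathring h)+(1+\lambda)\mathring\theta^2-|\mathring k|^2=2\alpha\mathring\Delta\mathring\phi+\alpha|d\mathring\phi|^2,\\
\mathring{\operatorname{div}}\,\mathring k=(1+\lambda)\,d\mathring\theta.
\end{gathered}\tag{6.1}$$

By the Gauss and Codazzi equations, these are the first two equations of (3.3) on a slice normal to $u$. After rescaling time, we may assume that $\mathring\phi$ has mean zero.

Such data are plentiful, because the first constraint is linear in $\mathring N^{1/2}$ [DJ]. For instance, let $\lambda>0$, and take any $\mathring h$ and any transverse traceless $\tau$ with $\int(R-|\tau|^2)\le0$. Set $\mathring k=\tau+\kappa\mathring h$. Choose the constant $\kappa$ so that $-4\alpha\mathring\Delta+R-|\tau|^2+(6+9\lambda)\kappa^2$ has lowest eigenvalue zero, and let $\mathring N^{1/2}$ be its ground state.

The twist vanishes on a slice normal to $u$. A khronometric data set is therefore also a data set for Æ$_\varepsilon$, for every $\varepsilon$. At $t=0$ we prescribe

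$$h=\mathring h,\qquad K=\mathring k,\qquad a=d\mathring\phi,\qquad A=0,\qquad B_i=\partial_i.\tag{6.2}$$

We fix the time function in (3.5) by the gauge condition

$$\phi=\mathring\Delta^{-1}\mathring{\operatorname{div}}\,a.\tag{6.3}$$

For a khronometric solution, (6.3) merely fixes the labelling of the leaves. In general, set $E=a-d\phi$. Then (3.6), (3.7) and (6.3) give

$$\mathring{\operatorname{div}}\,E=0,\qquad dE=\varepsilon^2N^{-1}\partial_t(\star Z)-A\wedge\dot a,\tag{6.4}$$

$$\dot A=E-\dot\phi A,\qquad dA=\varepsilon^2N^{-1}\star Z-A\wedge E,\qquad \partial_t\,\mathring{\operatorname{div}}A=-\mathring{\operatorname{div}}(\dot\phi A).\tag{6.5}$$

## 7. Uniform-in-$\varepsilon$ Local Existence for Æ$_\varepsilon$

### 7.1. Local existence for fixed $\varepsilon$

The following proposition is proved in Appendix A.

**Proposition 7.1.** *For each $\varepsilon$, the data (6.2) launch a smooth local solution of Æ$_\varepsilon$ of the form (3.5) that satisfies (6.3). It is unique on any interval on which it exists. If it is smooth on $[0,T']\times\Sigma$ and $N|A|_h<\min(\varepsilon,v_0^{-1})$ at $t=T'$, then it extends smoothly beyond $T'$.*

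### 7.2. The uniform existence theorem

We measure solutions by

$$\mathcal M_s=1+\|(\Gamma,B,B^{-1},Z)\|_s+\|\dot\Gamma\|_{s-1}+\varepsilon^{-2}\|A\|_s.$$

**Theorem 7.2 (Uniform Time of Existence).** *Assume (3.1) and $b_1(\Sigma)=0$, and fix a khronometric data set. There are $T,\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$, the solution of Proposition 7.1 exists on $[0,T]\times\Sigma$. For every $s$ there is a constant $C_s$ such that $\mathcal M_s\le C_s$ on $[0,T]$ for all $\varepsilon\le\varepsilon_0$.*

#### 7.2.1. Outline of the proof

Write $Z_{(n)}=(\varepsilon\partial_t)^nZ$ for the weighted time derivatives of the one-form $Z$. Energy estimates control only the quantity

$$\mathcal E_s=1+\|(\Gamma,B,B^{-1})\|_{H^s}+\|Z_{(s)}\|_{L^2}+\|Z_{(s-1)}\|_{H^1}+\varepsilon^{-2}\|\mathring{\operatorname{div}}A\|_{H^{s-1}}.$$

The rest of $\mathcal M_s$ is recovered from the equations by elliptic estimates.

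From now on $s\ge5$, and $\mathcal K$ denotes any quantity bounded by an increasing function of $\mathcal M_{\max(5,s-1)}$. The lemmas of Section 7.3 assume that

$$\varepsilon\,\mathcal G(\mathcal M_5)\le1,\tag{7.1}$$

where $\mathcal G$ is a fixed, sufficiently large increasing function. They provide energies $\mathcal I_s$ and increasing functions $\mathcal G_s$ such that

$$\mathcal E_s^2\le C_*\mathcal I_s,\qquad \dot{\mathcal I}_s\le\mathcal K\mathcal M_s^2,\tag{7.2}$$

$$\mathcal M_5\le\mathcal G_5(\mathcal E_5),\qquad \mathcal M_s\le\mathcal G_s(\mathcal M_{s-1})\,\mathcal E_s\quad(s\ge6),\tag{7.3}$$

$$\sup_\varepsilon\big(\mathcal M_s(0)+\mathcal I_s(0)\big)<\infty.\tag{7.4}$$

Here $C_*$ depends only on $s$ and on a bound for $\|(\Gamma,B,B^{-1})\|_{H^4}$.

#### 7.2.2. Proof of Theorem 7.2

Suppose that $\mathcal M_5\le M$ on $[0,T']$. Then the time derivatives of $\|(\Gamma,B,B^{-1})\|_{H^4}$ and, under (7.1), of $\mathcal I_5$ are bounded above in terms of $M$. Hence there are $T(M),\varepsilon(M)>0$ such that, if $T'\le T(M)$ and $\varepsilon\le\varepsilon(M)$, then (7.1) holds and both quantities exceed their initial values by at most 1.

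By (7.2) and (7.4), we then have $\mathcal E_5\le C_0$, where $C_0$ does not depend on $M$. By (7.3), $\mathcal M_5\le\mathcal G_5(C_0)$. We now fix

$$M=1+\mathcal G_5(C_0)+\sup_\varepsilon\mathcal M_5(0),\qquad T=T(M),\qquad \varepsilon_0\le\varepsilon(M).$$

By continuity, $\mathcal M_5\le M$ for as long as the solution exists within $[0,T]$.

If $s\ge6$ and $\mathcal M_{s-1}$ is bounded uniformly in $\varepsilon$, then (7.2) and (7.3) give $\dot{\mathcal I}_s\le C\mathcal I_s$. Gronwall's inequality and induction on $s$ now bound every $\mathcal M_s$.

In particular, the solution extends smoothly to the closure of its interval of existence within $[0,T]$. There $N|A|_h\le C\varepsilon^2<\min(\varepsilon,v_0^{-1})$, provided that $\varepsilon_0$ is small. By Proposition 7.1, the solution exists on all of $[0,T]$. ∎

### 7.3. The technical lemmas

We write $f=\mathcal O_r(\varepsilon^p)$ if

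$$\|f\|_r\le\varepsilon^p\mathcal K\mathcal M_s\qquad\text{and}\qquad\|f\|_{r-1}\le\varepsilon^p\mathcal K.$$

By (B.1), $\mathcal O_r(\varepsilon^p)\,\mathcal O_r(\varepsilon^q)=\mathcal O_r(\varepsilon^{p+q})$ when $r\ge3$.

**Lemma 7.3.** *We have*

$$\begin{gathered}
h,\ h^{-1},\ \dot h,\ \dot B,\ N^{\pm1},\ \partial\phi=\mathcal O_s(1),\qquad \dot a,\ \dot\phi,\ \partial\dot\phi,\ \ddot h=\mathcal O_{s-1}(1),\\
E,\ \partial E,\ \dot A=\mathcal O_{s-1}(\varepsilon).
\end{gathered}$$

*Proof.* The first line follows from (3.10) and (6.3), since $\partial\mathring\Delta^{-1}\mathring{\operatorname{div}}$ has order zero and commutes with $\partial_t$. By (6.4), $dE=\mathcal O_{s-1}(\varepsilon)$. Applying (B.3) to each $(\varepsilon\partial_t)^nE$ bounds $E$ and $\partial E$. The bound for $\dot A$ follows from (6.5). ∎

The next lemma is the main step. On one-forms, define

$$\mathcal H\xi=N^2\star d\big(N^{-1}\star d(N^2\xi)\big)-N^{-1}d\big(N^5\operatorname{div}(N^{-1}\xi)\big).$$

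This operator is self-adjoint in $L^2(\mu_h)$, with quadratic form

$$\mathcal Q(\xi)=\int_\Sigma\Big(N^{-1}|d(N^2\xi)|_h^2+N^5\big(\operatorname{div}(N^{-1}\xi)\big)^2\Big)\mu_h.$$

Exact self-adjointness matters here, because an unmatched first-order term would contribute a factor $\varepsilon^{-1}$ to the energy estimate.

**Lemma 7.4.** *Let $\varrho=N-\varepsilon^{-2}N^3|A|_h^2$, and let $A^p\partial_p$ be the $h$-dual of $A$. For $0\le n\le s-1$,*

$$\varrho Z_{(n+2)}-2\varepsilon^{-1}N^3A^p\partial_pZ_{(n+1)}+\mathcal HZ_{(n)}=\delta_{n0}\,N^2\star dY+\varepsilon R_n.\tag{7.5}$$

*Here $\|R_n\|_{H^{s-1-n}}\le\mathcal K\mathcal M_s$. If $n\le s-2$, then also $\|R_n\|_{H^{s-2-n}}\le\mathcal K$.*

*Proof.* Put

$$\mathcal CZ=\star(DZ+2a\wedge Z),\qquad \mathcal DZ=\star(D\star Z-a\wedge\star Z).$$

By (3.7), $\mathcal DZ=0$ and $\partial_t(N^{-1}\dot\Omega)=D\dot a+\dot A\wedge\dot a$. By (3.4),

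$$\dot a=-N\mathcal CZ+\tfrac\lambda\alpha ND\theta-N(\theta a-2Ka).$$

When $D$ is applied to this equation, no second derivative of $\theta$ appears, because (3.6) gives $D(ND\theta)=DN\wedge D\theta+\dot\theta\,\Omega$. Lemma 7.3 therefore yields

$$\partial_t(N^{-1}\dot\Omega)+D(N\mathcal CZ)=dY+\mathcal O_{s-1}(\varepsilon).$$

Since $\Omega=\varepsilon^2\star Z$, the first term equals $\varepsilon^2N^{-1}\star\ddot Z+\mathcal O_{s-1}(\varepsilon)$. We apply $N^2\star$ and subtract a term that vanishes, obtaining

$$\varepsilon^2N\ddot Z+\Big[N^2\star D(N\mathcal CZ)-N^{-1}D(N^4\mathcal DZ)\Big]=N^2\star dY+\mathcal O_{s-1}(\varepsilon).$$

If $D$ and $a$ are replaced by $d$ and $d\phi$, the bracket becomes exactly $\mathcal HZ$. The principal part of $\mathcal H$ is the scalar operator $-N^3h^{pq}\partial_p\partial_q$. The principal part of the bracket is thus

$$-N^3\big(h^{pq}\partial_p\partial_q+2A^p\partial_p\partial_t+|A|_h^2\partial_t^2\big).$$

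The remaining differences between the bracket and $\mathcal HZ$ are of two kinds.

- Terms containing $\dot Z=\mathcal O_{s-1}(\varepsilon^{-1})$. Each has a factor $A$ or $\partial A$, because $\partial_t$ enters only through $D$.
- Terms containing $Z$ or $\partial Z$. Each has a factor $A$, $\partial A$, $E$ or $\partial E$.

The other factors in these terms are built from $h^{\pm1}$, $\partial h$, $\dot h$, $\partial\dot h$, $\ddot h$, $N^{\pm1}$, $\partial\phi$, $\dot\phi$, $a$, $\dot a$, $A$ and $\dot A$, all of which are $\mathcal O_{s-1}(1)$. Both kinds of terms are therefore $\mathcal O_{s-1}(\varepsilon)$. This proves the case $n=0$.

For $n\ge1$, observe that the left side of (7.5) with $n=0$ is a sum of terms $c\,PZ$, where $P$ is a product of at most two of the operators $\varepsilon\partial_t,\partial_p$. We have $PZ=\mathcal O_{s-2}(1)$, and Lemma 7.3 gives $\dot c=\mathcal O_{s-2}(1)$. Also $\partial_t(N^2\star dY)=\mathcal O_{s-2}(1)$, since $dY$ contains only first derivatives of $\Gamma$, $B$ and $\phi$.

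Now apply $(\varepsilon\partial_t)^n$. The source becomes $\varepsilon(\varepsilon\partial_t)^{n-1}\partial_t(N^2\star dY)$. The commutators are sums of terms

$$\varepsilon\,(\varepsilon\partial_t)^l\dot c\;(\varepsilon\partial_t)^{n-1-l}PZ.$$

The stated bounds follow from (B.1). ∎

**Lemma 7.5.** *There are energies $\mathcal I_s$ satisfying (7.2).*

*Proof.* Let $V=(\Gamma,Z_i)$ be the array of frame components of the solution. Each $\partial^IV$ is a variation. Define

$$\begin{gathered}
\mathcal J_s=\sum_{|I|\le s}\int_\Sigma(N^{-1}J^0+A_iJ^i)(\partial^IV)\,\mu_{\mathring h},\qquad \mathcal F_s=\int_\Sigma\varrho|Z_{(s)}|_h^2\,\mu_h+\mathcal Q(Z_{(s-1)}),\\
\mathcal I_s=1+\mathcal J_s+\mathcal F_s+\|(B,B^{-1})\|_{H^s}^2+\varepsilon^{-4}\|\mathring{\operatorname{div}}A\|_{H^{s-1}}^2.
\end{gathered}$$

By (7.1) and Lemma 5.1, $|A_iJ^i|\le\frac12N^{-1}J^0$ and $\varrho\ge\frac12N$. The first inequality in (7.2) then follows from (5.1) and (B.4).

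*The connection coefficients.* Apply $\partial^I$ to (3.12). By (B.2) and Lemma 7.3, the commutators $[\partial^I,e_0]\Gamma$, $[\partial^I,e_i]\Gamma$ and $[\partial^I,e_i]Z$ are bounded in $L^2$ by $\mathcal K\mathcal M_s$. In the last of these, $\dot Z$ occurs only multiplied by $A$ or its derivatives. Hence $\|f^\iota(\partial^IV)\|_{L^2}\le\mathcal K\mathcal M_s$ for every $\iota$. Integration by parts and Lemma 5.1 give

$$\dot{\mathcal J}_s=\sum_{|I|\le s}\int_\Sigma\Big(e_0J^0+e_iJ^i-N^{-1}\dot\phi J^0+\big(\partial_tA_i+\mathring{\operatorname{div}}B_i\big)J^i\Big)\mu_{\mathring h}\le\mathcal K\mathcal M_s^2.$$

*The twist.* Take $n=s-1$ in (7.5), and pair the equation in $L^2(\mu_h)$ with $\dot Z_{(s-1)}=\varepsilon^{-1}Z_{(s)}$. The first and third terms give $\frac12\dot{\mathcal F}_s$, up to terms in which $\partial_t$ falls on the coefficients of $\mathcal F_s$. These are bounded by $\mathcal K\mathcal M_s^2$. After an integration by parts, the second term is bounded by

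$$\mathcal K\varepsilon^{-2}\|A\|_{C^1}\|Z_{(s)}\|_{L^2}^2\le\mathcal K\mathcal M_s^2.$$

The right side contributes $\int\langle R_{s-1},Z_{(s)}\rangle\mu_h$, which obeys the same bound.

The last two terms of $\mathcal I_s$ are estimated directly from (3.10) and (6.5). ∎

**Lemma 7.6.** *The inequalities (7.3) hold.*

*Proof.* In this proof $C$ is bounded in terms of $\mathcal E_5$ if $s=5$, and in terms of $\mathcal M_{s-1}$ if $s\ge6$. By (7.1), $\varepsilon\mathcal K\le C$ in both cases. We must show that $\mathcal M_s\le C\mathcal E_s$.

Since $\|f\|_r=\|f\|_{H^r}+\varepsilon\|\dot f\|_{r-1}$, we already have

$$\|(B,B^{-1})\|_s\le C\mathcal E_s,\qquad \|(\Gamma,B,B^{-1},\phi,\partial\phi,\varepsilon^{-1}A)\|_{s-1}\le C.$$

In particular, $\|N^2\star dY\|_{H^{s-2}}\le C$.

*Step 1: the twist.* Regard (7.5) as an elliptic equation for $Z_{(n)}$. For $n\le s-2$, (B.5) and (B.6) give

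$$\|Z_{(n)}\|_{H^{s-n}}\le C\big(\|Z_{(n+2)}\|_{H^{s-n-2}}+\|Z_{(n+1)}\|_{H^{s-n-1}}+\mathcal E_s\big).$$

The norms with $n=s$ and $n=s-1$ are part of $\mathcal E_s$. Downward induction on $n$ gives $\|Z\|_s\le C\mathcal E_s$.

*Step 2: the connection coefficients.* By (7.1), the matrix on the left of (3.13) is invertible, and its inverse is bounded by $C$ in $\|\cdot\|_{s-1}$. Moreover $\|A*\dot Z\|_{s-1}\le C\|Z\|_s$. Hence, for $n\le s-1$,

$$\|(\varepsilon\partial_t)^n\dot\Gamma\|_{H^{s-1-n}}\le C\Big(\mathcal E_s+\sum_{l\le n}\|(\varepsilon\partial_t)^l\Gamma\|_{H^{s-l}}\Big).$$

The left side bounds $\|(\varepsilon\partial_t)^{n+1}\Gamma\|_{H^{s-1-n}}$. Upward induction on $n$ gives $\|\Gamma\|_s+\|\dot\Gamma\|_{s-1}\le C\mathcal E_s$.

*Step 3: the one-form $A$.* Lemma 7.3 gives $\|A\wedge E\|_{H^{s-1}}\le\varepsilon^3\mathcal K$. By (6.5) and (B.3), $\|A\|_{H^s}\le C\varepsilon^2\mathcal E_s$. By (6.4), (B.3) and the first two steps, $\|E\|_{s-1}\le C\varepsilon\mathcal E_s$. The first equation in (6.5) now gives $\|\varepsilon\dot A\|_{s-1}\le C\varepsilon^2\mathcal E_s$. ∎

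**Lemma 7.7.** *The bounds (7.4) hold.*

*Proof.* Let $\hat E=\varepsilon^{-1}E$, $\hat A=\varepsilon^{-2}A$ and $\mathcal V=(\Gamma,B,Z,\hat E,\hat A)$. At $t=0$, the arrays $\Gamma$ and $B$ are independent of $\varepsilon$, and $Z=\hat E=\hat A=0$. Equations (6.4) and (6.5) give

$$\varepsilon\partial_t(\star Z)=N(d\hat E+\varepsilon\hat A\wedge\dot a),\qquad \varepsilon\partial_t\hat E=\dot a-d\dot\phi,\qquad \varepsilon\partial_t\hat A=\hat E-\varepsilon\dot\phi\hat A.$$

Suppose that $(\varepsilon\partial_t)^l\mathcal V(0)$ is bounded in $C^\infty(\Sigma)$ for $l\le n$. Since $\hat A(0)=0$, the value of $(\varepsilon\partial_t)^l(A*\dot Z)$ at $t=0$ does not involve $Z_{(n+1)}$, and it is bounded. By (3.13), (3.10) and (6.3), $(\varepsilon\partial_t)^l(\dot\Gamma,\dot B,\dot\phi)(0)$ is then bounded for $l\le n$. The displayed equations now bound $(\varepsilon\partial_t)^{n+1}\mathcal V(0)$, and the lemma follows by induction. ∎

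## 8. The Hořava Limit of the Æ$_\varepsilon$ System

In Sections 8.1 and 8.2, $O(\varepsilon^p)$ denotes a quantity bounded by $C_r\varepsilon^p$ in every $H^r$, uniformly on $[0,T]$.

### 8.1. Æ$_\varepsilon$ approximates the khronometric system

In general $\dot a$ does not converge uniformly; see Remark 8.3. We therefore work with $b=\mathbb Pa$ in place of $a$.

**Corollary 8.1.** *For the solutions of Theorem 7.2, we have $b=a+O(\varepsilon)$. Let $W=(k_{ij},L_{ij},b_i)$, and define $f^\iota(W,0)$ by (3.11) with $Z=0$, $e_0=N^{-1}\partial_t$ and $e_i=B_i$. Then*

$$\begin{aligned}
f^\iota(W,0)&=W*W+O(\varepsilon)\qquad(\iota\le5),\\
f^7(W,0)&=W*W+N^{-1}\mathbb P(N\,W*W)+O(\varepsilon),\\
\dot B_i&=-Nk_{ij}B_j+O(\varepsilon),\\
\phi&=\mathring\Delta^{-1}\mathring{\operatorname{div}}\,b+O(\varepsilon).
\end{aligned}\tag{8.1}$$

*Every smooth khronometric solution satisfying (6.3) obeys the same equations, with $b=a$ and no error terms.*

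*Proof.* We know that $A,w=O(\varepsilon^2)$, that $E,\dot A,\dot w=O(\varepsilon)$, and that $\dot\Gamma,\zeta,\varepsilon\dot\zeta=O(1)$. Thus (3.9) gives

$$N^2\star X=-d\zeta+O(\varepsilon).\tag{8.2}$$

Hence $\mathbb P(NX)=O(\varepsilon)$, and (3.8) gives $\mathbb P\dot a=\mathbb PY+O(\varepsilon)$.

Next, $b=d\phi+\mathbb PE=a+O(\varepsilon)$. The operator $\dot{\mathbb P}$ is bounded on each $H^r$, $r\ge2$, by Appendix B. Therefore

$$\dot b=\mathbb P\dot a+\dot{\mathbb P}E=\mathbb PY+O(\varepsilon).$$

We have $Y=\frac\lambda\alpha d(N\theta)+N\,W*W+O(\varepsilon)$, and $\mathbb P$ fixes $d(N\theta)=N\,d\theta+N\theta b+O(\varepsilon)$. Taking frame components gives the equation for $f^7$.

The other equations follow from (3.12), (3.10) and (6.3), since they do not contain $\dot a$ and since $w*Z=O(\varepsilon^2)$. For a khronometric solution, the same computation starts from (4.2) and is exact. ∎

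### 8.2. Statement and proof of the convergence theorem

**Theorem 8.2 (The Hořava Limit).** *Assume (3.1) and $b_1(\Sigma)=0$. Fix a khronometric data set, and let $(h_\varepsilon,N_\varepsilon,A_\varepsilon)$ be the solutions of Æ$_\varepsilon$ on $[0,T]\times\Sigma$ given by Theorem 7.2. The khronometric system has a unique smooth solution $(h,N)$ on $[0,T]\times\Sigma$ with these data that satisfies (6.3). For every $r$, uniformly on $[0,T]$,*

$$\|(h_\varepsilon-h,\ N_\varepsilon-N,\ K_\varepsilon-k,\ a_\varepsilon-a)\|_{H^r}\le C_r\varepsilon,\tag{8.3}$$

$$\|(A_\varepsilon,w_\varepsilon)\|_{H^r}\le C_r\varepsilon^2,\qquad \|\dot A_\varepsilon\|_{H^r}\le C_r\varepsilon,\qquad \|(\dot K_\varepsilon,\dot a_\varepsilon)\|_{H^r}\le C_r.\tag{8.4}$$

*Proof.* The bounds (8.4) are contained in Theorem 7.2 and Lemma 7.3.

Let $\varepsilon'\le\varepsilon$, and let $\delta$ denote the difference of the corresponding solutions. Fix $r\ge2$ and set $y=\|(\delta W,\delta B)\|_{H^r}$, so that $y(0)=0$. By (8.1),

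$$\|\delta\phi\|_{H^r}+\|\partial_t\delta B\|_{H^r}\le C(y+\varepsilon).$$

Form $f^\iota(\delta W,0)$ with the vector fields $N^{-1}\partial_t$ and $B_i$ of the first solution. For both solutions, $W$ and $\dot W$ are bounded in every $H^r$, and $\mathbb P$ is locally Lipschitz in $(h,\phi)\in H^r$. Subtracting the two copies of (8.1) therefore gives

$$\|f^\iota(\delta W,0)\|_{H^r}\le C(y+\varepsilon)\qquad(\iota\ne6).$$

The cases $\iota=1,2,7$ show that $\|\partial_t\delta W\|_{H^{r-1}}\le C(y+\varepsilon)$. Commuting with $\partial^I$, we get

$$\|f^\iota(\partial^I\delta W,0)\|_{L^2}\le C(y+\varepsilon)\qquad(|I|\le r,\ \iota\ne6).$$

Because $\delta k$ is symmetric, $(\partial^I\delta W,0)$ is a variation, and $f^6$ drops out of Lemma 5.1. Consequently

$$\frac d{dt}\Big(\|\delta B\|_{H^r}^2+\sum_{|I|\le r}\int_\Sigma N^{-1}J^0(\partial^I\delta W,0)\,\mu_{\mathring h}\Big)\le C(y^2+\varepsilon^2).$$

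By (5.1) and Gronwall's inequality, $y\le C\varepsilon$. So $(\Gamma,B,\phi)$ converges in $C([0,T],H^r)$ for every $r$, at the rate $\varepsilon$. The limit solves (8.1) without errors, and it is therefore smooth in $t$ as well.

We now identify the limit. The time derivatives of $\Gamma$, $B$, $\phi$ and $A$ are bounded, so they converge weak-$*$ in $L^\infty$. The commutation relations $[e_\mu,e_\nu]=\Gamma*e$ therefore pass to the limit. Thus the limit of $\Gamma$ consists of the connection coefficients of the limiting frame, for which $A=0$. For the same reason, the curvature components and $X$ converge in distributions. Since $\varepsilon^{-2}w*w=O(\varepsilon^2)$, the limit satisfies (3.3) with $w=0$. By (8.2), it satisfies (4.1). It is thus a khronometric solution, and (8.3) holds.

Finally, the estimate for $y$ also applies when the second solution is any smooth khronometric solution with the same data. Such a solution must equal the limit, which proves uniqueness. ∎

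**Remark 8.3.** The rate in (8.3) cannot be improved if $dY\ne0$ at $t=0$. Indeed, (3.4) gives $\dot a_\varepsilon(0)=Y(0)$, whereas $\dot a(0)=\mathbb PY(0)$. Since $\|\ddot a_\varepsilon\|_{L^2}\le C\varepsilon^{-1}$, we have

$$\|(a_\varepsilon-a)(t)\|_{L^2}\ge t\,\|(1-\mathbb P)Y(0)\|_{L^2}-C\varepsilon^{-1}t^2.$$

The right side is of order $\varepsilon$ when $t$ is a small multiple of $\varepsilon$.

### 8.3. The topological obstruction

We now allow any $\Sigma$ and impose no gauge condition. We call $(h,N)$ a *regular limit* if there are solutions of Æ$_\varepsilon$ of the form (3.5) on $[0,T]\times\Sigma$, for a sequence $\varepsilon\to0$, with one of the following two properties.

**(a)** $(h_\varepsilon,N_\varepsilon,A_\varepsilon)\to(h,N,0)$ in $C^4([0,T]\times\Sigma)$, and $N_\varepsilon|A_\varepsilon|_{h_\varepsilon}\le\varepsilon$.

**(b)** $(h,N)$ is a smooth khronometric solution, and (8.3)–(8.4) hold.

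The inequality in (a) says only that the slices are not timelike for the spin-1 waves. No rate of decay is assumed there for the twist.

**Theorem 8.4 (The Flux Obstruction).** *Assume (3.1).*

1. *Every regular limit is a khronometric solution whose flux vanishes at all times.*
2. *If $\lambda>0$, there is an analytic khronometric solution on a slab $[0,T]\times\mathbb T^3$ whose flux is nonzero at all times. It is not a regular limit on any subinterval, and the conclusion of Theorem 8.2 fails for its data.*

*Proof of 1.* Let $\beta$ be a closed one-form on $\Sigma$, and let $\chi\in C_c^\infty(0,T)$. Integrating (3.9) by parts gives, for each $\varepsilon$,

$$\int_0^T\chi\int_\Sigma\beta\wedge N^2\star X\,dt=\int_0^T\!\!\int_\Sigma\beta\wedge(\dot\chi A-\chi\dot A)\wedge\zeta\,dt.\tag{8.5}$$

In both cases, the left side converges to the same expression for $(h,N)$. In case (b), the right side is bounded by $C\varepsilon$.

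In case (a), interpolation between $C^0$ and $C^4$ on the slab gives $\|A\|_{C^j}\le C\varepsilon^{1-j/4}$. Multiply (3.9) by $\varepsilon^2$ and insert $\varepsilon^2\zeta=N^3\star(dA+A\wedge\dot A)$. This yields

$$|d(N^3\star dA)|\le C\big(\varepsilon^2+\|A\|_{C^0}\|A\|_{C^2}+\|A\|_{C^1}^2\big)\le C\varepsilon^{3/2}.$$

Let $A'$ be the coexact part of $A$ for the metric $\mathring h$. Then $dA'=dA$ and $\|A'\|_{L^2}\le C\|dA\|_{L^2}$. Pairing the last estimate with $A'$ gives $\|dA\|_{L^2}\le C\varepsilon^{3/2}$, and hence

$$\|\zeta\|_{L^2}\le C\varepsilon^{-1/2}.$$

It follows that $\varepsilon^{-2}\|w\|_{L^2}^2\le C\varepsilon$, so the limit satisfies (3.3) with $w=0$. It also follows that the right side of (8.5) is bounded by $C\varepsilon^{1/4}$.

In both cases, then, the limit satisfies $\int_\Sigma\beta\wedge N^2\star X=0$ for all $t$ and all closed $\beta$. Taking $\beta$ exact gives (4.1). Poincaré duality then shows that the flux vanishes.

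*Proof of 2.* Use coordinates $(x,y,z)$ on $(\mathbb R/2\pi\mathbb Z)^3$. Define $f(x)$ and $\mathring N(x)$ by $e^{-2f}=2+\cos x$ and $\mathring N^2=2+\sin x$; the constant normalization of the lapse plays no role. Set

$$\begin{aligned}
\mathring h&=dx^2+e^{2f}dy^2+e^{-2f}dz^2,\\
\mathring k&=\kappa\mathring h+(dx\otimes dy+dy\otimes dx)+p(x)(dy\otimes dz+dz\otimes dy).
\end{aligned}$$

The tensor $\mathring k-\kappa\mathring h$ is transverse and traceless, so the second constraint in (6.1) holds. Since $R(\mathring h)=-2f'^2$, the first constraint reads

$$2p^2=(6+9\lambda)\kappa^2-2f'^2-2e^{-2f}-2\alpha\mathring\phi''-\alpha\mathring\phi'^2.$$

For a large constant $\kappa$, this defines a positive analytic function $p$.

We seek a solution depending only on $(t,x)$. We impose $\dot h=2Nk$, equation (4.2), and the last equation of (3.3) with $w=0$. The latter can be solved for $\dot k$ because $2+3\lambda\ne0$. For such fields $\mathbb PY=\psi\,dx$, where $\psi$ is determined by

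$$\partial_x\Big(N\sqrt{\det h}\,\big\langle dx,\ \psi\,dx-Y\big\rangle_h\Big)=0,\qquad \oint\psi\,dx=0.$$

We recover $\phi$ from $a$ by integration, keeping its mean fixed. So $(h,\partial_xh,k,a)$ obeys a first-order quasilinear system with analytic coefficients, whose only nonlocal operations are integrations in $x$.

The abstract Cauchy–Kovalevskaya theorem [N] solves $\dot v=\mathfrak F(v)$ locally in a scale of Banach spaces, provided that $\mathfrak F$ is locally bounded and Lipschitz from index $\rho$ to index $\rho'<\rho$ with constants $C/(\rho-\rho')$. By Cauchy's inequality, this holds for our system in the spaces of bounded periodic holomorphic functions on the strips $|\operatorname{Im}x|<\rho$. We obtain a local analytic solution.

Let $\mathfrak G$ be the difference of the two sides of (3.3). Since (4.1) holds, diffeomorphism invariance of the khronometric action gives $\nabla^\mu\mathfrak G_{\mu\nu}=0$. As $\mathfrak G_{ij}=0$, this is a homogeneous Cauchy–Kovalevskaya system for $\mathfrak G_{00}$ and $\mathfrak G_{0i}$, with zero data. Hence $\mathfrak G=0$, and we have a khronometric solution.

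At $t=0$ we have $NX=\psi\,dx-Y$ and $Y(\partial_y)=2\mathring N'$. Therefore

$$\int_{\mathbb T^3}dy\wedge N^2\star X=-\int_{\mathbb T^3}(\mathring N^2)'e^{-2f}\,dx\,dy\,dz=-4\pi^3.$$

By continuity, the flux is nonzero on some interval $[0,T]$. The remaining assertions follow from part 1. ∎

## Appendix A. Local Existence for Fixed $\varepsilon$

We prove Proposition 7.1 using the modified harmonic gauge and the counting argument of Kovács and Reall [KR]. We rely on the following standard result [T, §§5.2–5.3]. Consider a quasilinear second-order system on $\mathbb R\times\Sigma$ whose time slices are noncharacteristic. If its characteristic roots are real, semisimple and of constant multiplicity, then it is symmetrizable, and smooth Cauchy data launch a unique smooth local solution.

**The reduced system.** The unknown $(g,u)$ has 13 independent components. Let $\mathfrak G$ be the difference of the two sides of (3.3), and let $\mathfrak A$ be the left side of the aether equation (3.4). By diffeomorphism invariance, $\nabla_\mu\mathfrak G^{\mu\nu}$ is linear in $\mathfrak A$ and its first derivatives.

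For $v>0$, put $q_v=e_i\otimes e_i-v^{-2}u\otimes u$. Choose distinct speeds $\tilde v,\hat v<\min(1,v_0)$, and write $\tilde q=q_{\tilde v}$ and $\hat q=q_{\hat v}$. Given a background metric $\bar g$, let $H^\mu=\tilde q^{\nu\rho}(\nabla-\bar\nabla)^\mu_{\nu\rho}$. The reduced system is

$$\mathfrak G^{\mu\nu}+\hat q^{\rho(\mu}\nabla_\rho H^{\nu)}-\tfrac12\hat q^{\mu\nu}\nabla_\rho H^\rho=0,\qquad\mathfrak A=0.\tag{A.1}$$

Taking the divergence shows that $H$ satisfies a homogeneous linear wave equation with principal symbol $\frac12\hat q(\xi,\xi)$.

**Hyperbolicity.** Let $P(\xi)$ be the principal symbol of (A.1). At each point, it is the symbol of the linearization about Minkowski space with a constant aether. A pure gauge mode generated by a vector $\varpi$ has $H=\tilde q(\xi,\xi)\varpi$, up to a nonzero factor. For $\xi\ne0$, we obtain three lower bounds on $\ker P(\xi)$.

- On the cone $\tilde q=0$, it contains the four pure gauge modes.
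- On the cone $\hat q=0$, the divergence identity gives four independent relations among the rows of $P(\xi)$, so its dimension is at least four.
- By [JM2], the ungauged linearized equations have two spin-2, two spin-1 and one spin-0 plane waves, independent modulo gauge, with speeds $1$, $\varepsilon^{-1}$ and $v_0$. On their cones $\tilde q\ne0$, so each can be corrected by a gauge mode to satisfy $H=0$. It then lies in the kernel.

Next, $P(u_\flat)$ is invertible. Indeed, an element of its kernel has $H=0$, by the divergence identity, so it solves the ungauged equations. Modulo gauge we may take $\delta g_{0\mu}=0$. The aether equation then gives $\delta u=0$. The last equation of (3.3) gives $\delta g_{ij}=(1+\lambda)\delta_{ij}\,\delta g_{pp}$, so $\delta g_{ij}=0$ because $2+3\lambda\ne0$. The element is thus pure gauge, and $H=0$ forces it to vanish.

For horizontal $\xi'\ne0$, the polynomial $\tau\mapsto\det P(\tau u_\flat+\xi')$ therefore has degree 26. The kernels found above have total dimension at least $2(4+4+5)=26$. Hence $\det P$ is a nonzero multiple of $\prod_vq_v(\xi,\xi)^{n_v}$, where $v$ runs over the distinct speeds and $n_v$ is exactly the dimension of the kernel on the cone $q_v=0$.

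Under the hypothesis of Proposition 7.1, $\mathbf dt$ is timelike for every $q_v$. Distinct cones meet only at the origin. So the characteristic roots with respect to $\mathbf dt$ are real, semisimple and of constant multiplicity.

**Existence and extension.** Take $\bar g=-\mathring N^2\mathbf dt^2+\mathring h+2t\mathring N\mathring k$ and $\bar u=\mathring N^{-1}\partial_t$, and solve (A.1) with the Cauchy data of $(\bar g,\bar u)$. At $t=0$ we have $H=0$, and (6.1) gives $\mathfrak G^{0\nu}=0$. Equation (A.1) then gives $\partial_tH=0$ there. Thus $H\equiv0$, and we have a solution of Æ$_\varepsilon$.

If a solution is smooth on $[0,T']\times\Sigma$, let $\bar g$ be any smooth extension of its metric. The solution satisfies (A.1) with $H=0$. Solving (A.1) from $t=T'$ extends it smoothly, and $H$ remains zero.

**The gauge (6.3).** Write the solution in comoving coordinates $(\tau,x)$, with lapse $\tilde N$. We seek new slices $\tau=F(t,x)$. Horizontal forms are unaffected by this change of time function, so (6.3) is equivalent to

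$$\partial_tF=\frac{\exp\big(\mathring\Delta^{-1}\mathring{\operatorname{div}}\,[a(F,\cdot)]\big)}{\tilde N(F,\cdot)}.$$

This is an ordinary differential equation in $H^r$, for each $r\ge2$, with a smooth right side. By the Moser estimates, the right side grows at most linearly in $\|F\|_{H^r}$ while $F$ stays in a small ball of $H^2$. There is therefore a unique smooth local solution, and $\partial_tF>0$.

**Uniqueness.** Suppose that two solutions agree up to time $t_1$. Their first derivatives agree at $t_1$; when $t_1=0$, this follows from (6.2), (6.3) and $\dot a(0)=Y(0)$. Take $\bar g$ to be the first metric.

The condition that a diffeomorphism $\Psi$ carry the second solution to one with $H=0$ is a semilinear wave equation for $\Psi$. Solve it with the Cauchy data of the identity. The equation gives $\Psi=\mathrm{id}+O((t-t_1)^3)$. The transformed solution thus satisfies (A.1) with the same Cauchy data as the first, and the two coincide near $t_1$. Since $\Psi$ preserves the aether lines and the equation for $F$ has a unique solution, $\Psi$ is the identity. ∎

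## Appendix B. Sobolev–Moser and Elliptic Estimates

**Products.** Multiplication maps $H^p\times H^q$ into $L^2$ when $p,q\ge0$ and $p+q>3/2$. By the Leibniz rule, $\|\cdot\|_r$ is therefore an algebra norm for $r\ge2$, and for $r\ge3$

$$\|fg\|_r\le C\big(\|f\|_r\|g\|_{r-1}+\|f\|_{r-1}\|g\|_r\big).\tag{B.1}$$

This bound holds for each term of the Leibniz expansion separately, and it yields the analogous bounds for smooth functions of $f$. We also use the commutator estimate [KM]

$$\|[\partial^I,f]g\|_{L^2}\le C\big(\|f\|_{H^s}\|g\|_{L^\infty}+\|f\|_{C^1}\|g\|_{H^{s-1}}\big),\qquad|I|\le s.\tag{B.2}$$

**One-forms.** Suppose that $b_1(\Sigma)=0$. Hodge theory gives

$$\|\xi\|_{H^{r+1}}\le C\big(\|d\xi\|_{H^r}+\|\mathring{\operatorname{div}}\,\xi\|_{H^r}\big).\tag{B.3}$$

If $\mathcal Q(\xi)=0$, then $N^2\xi=d\psi$ with $\operatorname{div}(N^{-3}d\psi)=0$, so $\xi=0$. Gårding's inequality and compactness then give

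$$\|\xi\|_{H^1}^2\le C\mathcal Q(\xi),\tag{B.4}$$

uniformly for $(h,h^{-1},\phi)$ in bounded subsets of $C^2$.

Let $s\ge5$. The coefficients of $\mathcal H$ contain at most two derivatives of $(h,\phi)$. Elliptic regularity and (B.4) give

$$\|\xi\|_{H^{r+2}}\le C\|\mathcal H\xi\|_{H^r}\qquad(0\le r\le s-2),\tag{B.5}$$

where $C$ depends on $\|(h,h^{-1},\phi)\|_{H^s}$. For $s\ge6$, commuting $\mathcal H$ with $s-2$ derivatives gives

$$\|\xi\|_{H^s}\le C\Big(\|\mathcal H\xi\|_{H^{s-2}}+\big(1+\|(h,\phi)\|_{H^s}\big)\|\xi\|_{H^{s-1}}\Big),\tag{B.6}$$

where $C$ depends only on $\|(h,h^{-1},\phi)\|_{H^{s-1}}$.

**The projection.** We have $\mathbb P\xi=d\psi$, where $d(N\star d\psi)=d(N\star\xi)$. For $r\ge2$, the operator on the left is an isomorphism from $H^{r+1}/\mathbb R$ onto the three-forms in $H^{r-1}$ with zero integral, and it depends smoothly on $(h,\phi)\in H^r$. Hence $\mathbb P$ is bounded on $H^r$ and depends smoothly on $(h,\phi)\in H^r$ in operator norm.
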